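\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theo]{Example}

\def\bC{{\mathbb C}}
\def\bR{{\mathbb R}}
\def\bZ{{\mathbb Z}}
\def\e{{\epsilon}}
\newcommand{\fgbar}{f\bar{g}}
\newcommand{\BD}{\mathbb{D}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[The boundary of the Milnor fibre of $\fgbar$]{A short proof that the boundary of the Milnor fibre of $\fgbar$ is a Waldhausen manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For germs $\fgbar$ on a complex threefold, Fern\'andez de Bobadilla and Menegon Neto gave a criterion for the existence of a Milnor fibration, in terms of transversal sections, and showed that the boundary of the fibre is then a Waldhausen manifold. We give a short proof. In polar coordinates on an embedded resolution the boundary becomes a union of codimension two faces of a manifold with corners, and a circle acts freely on each face. The criterion follows from a dimension count. It was stated as necessary and sufficient, but a known example shows that it is only sufficient. We prove that it is equivalent to Thom's condition, and that the boundary is a Waldhausen manifold whenever the fibration exists.
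\end{abstract}

\maketitle

\section{Introduction}

Since the work of D. Mumford \cite{Mu} one knows that the link of an isolated complex surface singularity is a Waldhausen manifold: it can be cut along tori into Seifert pieces. When the singularity is not isolated the link is singular, and the natural $3$-manifold to study is the boundary of the Milnor fibre.

That this boundary is again a Waldhausen manifold was announced, for reduced holomorphic functions on $\bC^3$, by F. Michel and A. Pichon \cite{MP}. The proof of A. N\'emethi and \'A. Szil\'ard \cite{NS} identifies it with the link of an auxiliary real analytic singularity, which they resolve. O. Curmi \cite{Cu} extended their method to singular ambient spaces. The proof of Michel and Pichon \cite{MP2} uses a family of carrousels. J. Fern\'andez de Bobadilla and A. Menegon Neto \cite{FM} treated germs of the form $\fgbar$, reduced or not, by decomposing the transversal Milnor fibres and following the pieces under the vertical monodromy. Their theorem is the subject of this paper.

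Let $(X,0)\subset(\bC^N,0)$ be a complex analytic germ of pure dimension $3$, smooth outside the origin. Let $f$ and $g$ be holomorphic germs on it, not necessarily reduced, such that $V:=V(fg)$ is a surface and $V(f)$, $V(g)$ share no irreducible component. We allow $g=1$. Put $h:=\fgbar$, and let $\Sigma$ be the union of the origin and the singular set of the reduced surface $V$. It contains the branches $\Sigma_1,\dots,\Sigma_k$ of the curve $V(f)\cap V(g)$. The \emph{strata} of $X$ are $X\setminus V$, $V\setminus\Sigma$, $\Sigma\setminus\{0\}$ and $\{0\}$, and $T_pS$ denotes the tangent space at $p$ to the stratum through $p$.

A \emph{transversal section} of $\Sigma_i$ is a germ of smooth complex surface $H\subset X$ transverse to $\Sigma_i$ at a point of $\Sigma_i\setminus\{0\}$ near the origin. A germ has an \emph{isolated critical value} if it has no critical points outside its zero set. We say that \emph{Thom's condition} holds at $p\in V$ if every limit of spaces $\ker dh_x$, with $x\to p$ and $x\notin V$, contains $T_pS$.

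Both balls and polydisks occur in \cite{FM}, so we treat them together. Fix a norm on $\bC^N$, either the Euclidean one or $\max_j|z_j|/e_j$ with $e_j>0$, and put
$$B:=X\cap\{\|z\|\leq\e\},\qquad \partial B:=X\cap\{\|z\|=\e\}.$$
The \emph{defining functions} of $B$ are $\e^2-\|z\|^2$ in the first case and the $\e^2e_j^2-|z_j|^2$ in the second. We call $B$ a \emph{Milnor neighbourhood} if, at each $p\in\partial B$, the defining functions that vanish at $p$ have independent differentials on $T_pS$. All small balls have this property and, by Sard's theorem, so do almost all small polydisks. We say that $h$ has a \emph{Milnor fibration} on $B$ if $h:B\cap h^{-1}(\BD_\eta^*)\to\BD_\eta^*$ is locally trivial for some $\eta>0$, where $\BD_\eta^*=\{0<|t|\leq\eta\}$.

We prove the following.

\begin{theo}\label{theo_main}
Suppose that $h=\fgbar$ has an isolated critical value, and let $B$ be a Milnor neighbourhood with $\e$ small enough.
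\begin{itemize}
\item[$(i)$] The following conditions are equivalent, and they imply that $h$ has a Milnor fibration on $B$:
\begin{itemize}
\item[$(a)$] for each $i$, the restriction of $h$ to a generic transversal section of $\Sigma_i$ has an isolated critical value;
\item[$(b)$] Thom's condition holds at every point of $V$ near the origin.
\end{itemize}
In $(a)$ one may replace ``a generic'' by ``some'' or by ``every''.
\item[$(ii)$] If $h$ has a Milnor fibration on $B$, in particular if $(a)$ holds, then $L_t:=h^{-1}(t)\cap\partial B$ is a Waldhausen manifold for all small $t\neq0$.
\end{itemize}
\end{theo}

Theorem 1.1 of \cite{FM} asserts in addition that the existence of the Milnor fibration implies $(a)$. \emph{That implication is false}, and we prove $(b)\Rightarrow(a)$ in its place. A counterexample is the germ of A. Parusi\'nski discussed in \cite{FM}, for which A. J. Parameswaran and M. Tib\u ar \cite[Section 5]{PT} have shown that the fibration exists on balls. In Example~\ref{example} we check this for polydisks as well. The rest of \cite[Theorem 1.1]{FM} is contained in Theorem~\ref{theo_main}, apart from a numerical reformulation of $(a)$, which is quoted there from A. Pichon and J. Seade \cite{PS} and which we do not need.

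In section~\ref{section_2} we pass to polar coordinates on an embedded resolution of $V$. This is the real oriented blow-up of N. A'Campo \cite{AC}; see \cite{CPS,PP} for its use in building models of links and Milnor fibres. In section~\ref{section_3} we prove $(i)$ by counting dimensions in a relative conormal space, a tool taken from the holomorphic theory \cite{HMS}. In section~\ref{section_4}, which is independent of section~\ref{section_3}, we prove $(ii)$. Two flows carry $L_t$ onto a $3$-manifold lying over a compact curve in the resolution, and over each component of this curve it is a circle bundle.

The idea of reading $L_t$ from a curve in a resolution is due to N\'emethi and Szil\'ard. With polar coordinates there is no auxiliary singularity to resolve, although we do not compute a plumbing graph as they do. Nor do we need the vanishing zone, the vertical monodromy, the topology of algebraic links, or a separate study of the divisors along which $f$ and $g$ have the same multiplicity.

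\section{A description of $\fgbar$ in polar coordinates on a resolution}
\label{section_2}

By resolution of singularities \cite{Hi}, for a small representative $X$ there is a proper holomorphic map $\pi:Y\to X$, with $Y$ smooth, such that:
\begin{itemize}
\item[$\bullet$] $\pi$ is an isomorphism over $X\setminus\Sigma$;
\item[$\bullet$] $D:=\pi^{-1}(V)$ is a normal crossings divisor with finitely many components $D_j$, all smooth;
\item[$\bullet$] the ideals of $0$ and of $\Sigma$ become locally principal on $Y$, so that $E:=\pi^{-1}(0)$ and $\pi^{-1}(\Sigma)$ are unions of components of $D$.
\end{itemize}
Let $A$ be the union of the components of $D$ that are not in $E$. Let $a_j$ and $b_j$ be the multiplicities of $f$ and $g$ along $D_j$; note that $a_j+b_j>0$. We stratify $Y$ according to the set of components of $D$ through a point.

Given a point of $D$, number the components through it as $D_1,\dots,D_n$, those in $E$ being the first $m$. In an \emph{adapted chart} centred at the point we have $D_j=\{y_j=0\}$ for $j\leq n$, and
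\begin{equation}\label{monomial}
f\circ\pi=\varphi\prod_{j\leq n}y_j^{a_j},\qquad
g\circ\pi=\psi\prod_{j\leq n}y_j^{b_j},\qquad
\pi=w\prod_{j\leq m}y_j^{c_j}.
\end{equation}
Here $c_j>0$, the functions $\varphi$ and $\psi$ are units, and $w$ is a holomorphic map to $\bC^N\setminus\{0\}$.

\begin{lemma}\label{lemma_strata}
After shrinking $X$, the map $\pi$ sends each stratum of $Y\setminus E$ submersively to a stratum of $X$.
\end{lemma}

\begin{proof}
This is clear over $X\setminus\Sigma$. The remaining strata map into the curve $\Sigma\setminus\{0\}$, so it is enough to see that $d\pi$ does not vanish on them. In an adapted chart centred on $E$, the field $y_1\partial/\partial y_1$ is tangent to the strata. Its image $(c_1w+y_1\partial w/\partial y_1)\prod_{j\leq m}y_j^{c_j}$ is non-zero outside $E$ near the centre. We conclude because $\pi$ is proper.
\end{proof}

In each adapted chart replace $y_j$, for $j\leq n$, by polar coordinates $r_j\geq0$ and $\vartheta_j\in\bR/2\pi\bZ$. A change of local equations $y_j'=u_jy_j$, with $u_j$ a unit, becomes
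\begin{equation}\label{change}
r_j'=|u_j(y)|\,r_j,\qquad \vartheta_j'=\vartheta_j+\arg u_j(y).
\end{equation}
So the charts glue to a smooth $6$-manifold with corners $\hat Y$, with corner coordinates $r_j$, and there is a proper map $\tau:\hat Y\to Y$ which is a diffeomorphism over $Y\setminus D$. Put $\sigma:=\pi\circ\tau$. We stratify manifolds with corners by the vanishing of the corner coordinates; then $\tau$ sends strata submersively to strata.

By \eqref{monomial}, the argument of $h$ extends to a smooth map $\Theta:\hat Y\to\bR/2\pi\bZ$, and
\begin{equation}\label{argument}
\Theta=\arg(\varphi/\psi)+\sum_{j\leq n}(a_j-b_j)\vartheta_j,
\end{equation}
\begin{equation}\label{moduli}
|h\circ\sigma|=|\varphi\psi|\prod_{j\leq n}r_j^{a_j+b_j},\qquad
\|\sigma\|=\|w\|\prod_{j\leq m}r_j^{c_j}.
\end{equation}
The following form of the collar theorem will be applied to each function in \eqref{moduli}. We allow a Lipschitz factor because $\|w\|$ need not be smooth in the case of polydisks.

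\begin{lemma}\label{lemma_collar}
Let $M$ be a manifold with corners and let $\rho:M\to[0,\infty)$ be a continuous function such that $\rho^{-1}([0,\delta])$ is compact for small $\delta$. Suppose that every zero of $\rho$ is the centre of a chart, with corner coordinates $r_1,\dots,r_n$, in which
$$\rho=u\,r_1^{c_1}\cdots r_m^{c_m},$$
where $1\leq m\leq n$, $c_j>0$, and $u$ is positive and Lipschitz. Let $Q$ be the closure of $\partial M\setminus\rho^{-1}(0)$. Then $Q\cap\rho^{-1}(\delta)$ is homeomorphic to $Q\cap\rho^{-1}(0)$ for all small $\delta>0$.
\end{lemma}

\begin{proof}
In such a chart $Q=\{r_{m+1}\cdots r_n=0\}$. The field $\partial/\partial r_1+\dots+\partial/\partial r_m$ points strictly inwards along the local boundary hypersurfaces on which $\rho$ vanishes identically, and it is tangent to the others. These conditions are convex and do not depend on the chart. A partition of unity therefore gives a field $v$ near $\rho^{-1}(0)$ that satisfies them. Its flow preserves $Q$ and the complement of $Q$.

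Near the centre of a chart the derivatives $v(r_1),\dots,v(r_m)$ are bounded below by a positive constant. Hence every point near the centre flows backwards to $\rho^{-1}(0)$ in a short time. Moreover, $\sum_{j\leq m}c_j\log r_j$ grows along the flow at the rate $\sum_{j\leq m}c_jv(r_j)/r_j$, which tends to $+\infty$ at the centre, while $\log u$ is Lipschitz there. So $\rho$ is strictly increasing along the flow near $\rho^{-1}(0)$.

By compactness, for some $s_0>0$ the flow maps $\rho^{-1}(0)\times[0,s_0]$ onto a neighbourhood of $\rho^{-1}(0)$, with $\rho$ strictly increasing on each segment. The segments are disjoint, since none of them returns to $\rho^{-1}(0)$. For small $\delta$ the level $\rho^{-1}(\delta)$ lies in this neighbourhood and meets each segment exactly once. Projection along the segments is the required homeomorphism.
\end{proof}

\section{Transversal sections and the Milnor fibration}
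\label{section_3}

We shrink $X$ so that $h$ is a submersion outside $V$, each $\Sigma_i\setminus\{0\}$ is connected, and Whitney's condition (a) holds \cite{Wh}: every limit of tangent planes to $V\setminus\Sigma$ at a point $p\in\Sigma\setminus\{0\}$ contains $T_p\Sigma$.

On $X\setminus V$ consider the holomorphic forms
$$\omega_\lambda:=\frac{df}{f}-\lambda\frac{dg}{g},\qquad\lambda\in\bC.$$
Since $dh/h=df/f+\overline{dg/g}$, for $\mu\in\bC^*$ we have (compare \cite[Lemma 2.1]{PT})
\begin{equation}\label{conormal}
\re(\mu\,dh/h)=\re(\mu\,\omega_\lambda),\qquad\text{where }\lambda=-\bar\mu/\mu.
\end{equation}
These are all the non-zero real covectors that vanish on $\ker dh$, and $\lambda$ runs over the whole unit circle.

Let $R\subset\bC^*$ be an open annulus around the unit circle that contains no ratio $a_j/b_j$ other than $1$. The triples $(x,P,\lambda)$, with $x\in X\setminus\{0\}$, $P\subset T_xX$ a complex plane and $\lambda\in R$, form a complex manifold of dimension $6$. In it we define:
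\begin{itemize}
\item[$\bullet$] $\Lambda$, the closure of the set of triples $(x,\ker\omega_\lambda(x),\lambda)$ with $x\notin V$ and $\omega_\lambda(x)\neq0$;
\item[$\bullet$] $\Lambda_0:=\Lambda\cap\{fg=0\}$;
\item[$\bullet$] $N_i$, the set of triples $(p,P,1)$ with $p\in\Sigma_i\setminus\{0\}$ and $P$ transverse to $\Sigma_i$.
\end{itemize}
The set $\Lambda$ is the graph of a meromorphic map, so it is analytic of pure dimension $4$. Hence $\Lambda_0$ has pure dimension $3$. The set $N_i$ is a bundle of affine planes over $\Sigma_i\setminus\{0\}$, so it is a connected complex manifold, also of dimension $3$.

\begin{lemma}\label{lemma_residue}
If $(p,P,\lambda)\in\Lambda_0$ and $P\not\supset T_pS$, then $(p,P,\lambda)$ belongs to some $N_i$.
\end{lemma}

\begin{proof}
There are sequences $x_\nu\to p$ outside $V$, $\lambda_\nu\to\lambda$ and $\kappa_\nu\in\bC$ such that $\kappa_\nu\omega_{\lambda_\nu}(x_\nu)$ tends to a covector $\xi$ with kernel $P$. We may assume that $\pi^{-1}(x_\nu)$ tends to a point $y\in D$. In an adapted chart at $y$ put $v_j=y_j\partial/\partial y_j$ for $j\leq n$ and $v_j=\partial/\partial y_j$ for $j>n$. Let $\gamma_{j,\nu}$ be the value of $(\pi^*\omega_{\lambda_\nu})(v_j)$ at $\pi^{-1}(x_\nu)$. By \eqref{monomial} these numbers are bounded and $\gamma_{1,\nu}\to a_1-\lambda b_1$. Also
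$$\kappa_\nu\gamma_{j,\nu}\longrightarrow\xi\big(d\pi_y(v_j)\big),$$
and this limit is zero for $j=1$, because $v_1$ vanishes at $y$.

If $a_1\neq\lambda b_1$, it follows that $\kappa_\nu\to0$, so the limit is zero for every $j$. The vectors $d\pi_y(v_j)$ span $T_pS$ by Lemma~\ref{lemma_strata}, and we get $P\supset T_pS$, a contradiction. Thus $a_1=\lambda b_1$. By the choice of $R$ this forces $\lambda=1$ and $a_1=b_1>0$, whence $f(p)=g(p)=0$.
\end{proof}

\begin{prop}\label{prop_dichotomy}
Thom's condition holds at the points of $V$ outside $V(f)\cap V(g)$. For each $i$, one of the following occurs:
\begin{itemize}
\item[$(1)$] Thom's condition holds at every point of $\Sigma_i\setminus\{0\}$, and $h|_H$ has an isolated critical value for every transversal section $H$ of $\Sigma_i$;
\item[$(2)$] Thom's condition holds at no point of $\Sigma_i\setminus\{0\}$, and $h|_H$ has an isolated critical value for no transversal section $H$ of $\Sigma_i$.
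\end{itemize}
\end{prop}

The first assertion is essentially Step 1 in the proof of \cite[Theorem 3.1]{PT}, and the way we find critical points on an arc is close to \cite[Lemma 2.5]{PT}.

\begin{proof}
Let $T$ be a limit of spaces $\ker dh_x$ at $p\in V\setminus\{0\}$. A non-zero real covector that vanishes on $T$ is a limit of covectors \eqref{conormal}. So it has the form $\re\xi$, with $(p,\ker\xi,\lambda)\in\Lambda_0$ for some $\lambda$. By Lemma~\ref{lemma_residue} it vanishes on $T_pS$, unless this triple lies in some $N_i$. Hence Thom's condition holds at $p$ unless $p\in\Sigma_i$ and $\Lambda$ meets $N_i$, for some $i$. This proves the first assertion.

If Thom's condition holds at $p\in\Sigma_i\setminus\{0\}$ and $H$ is a transversal section at $p$, then $\ker dh$ is transverse to $H$ at the points of $H\setminus V$ near $p$, so $h|_H$ has an isolated critical value. Therefore $(1)$ holds if $\Lambda\cap N_i$ is empty. It remains to assume that $\Lambda$ meets $N_i$ and to show that no $h|_H$ has an isolated critical value.

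By Whitney's condition (a), all triples $(x,P,\lambda)$ with $x\in V$ that are close to a given point of $N_i$ satisfy $P\not\supset T_xS$. So Lemma~\ref{lemma_residue} gives
\begin{equation}\label{inclusion}
\Lambda_0\subset N_i\quad\text{in a neighbourhood of each point of }N_i.
\end{equation}
Both sets have pure dimension $3$ and $N_i$ is smooth, so $\Lambda_0\cap N_i$ is open in $N_i$. It is also closed and non-empty. Thus $N_i\subset\Lambda$.

Now let $H$ be a transversal section of $\Sigma_i$ at $p$, and put $q:=(p,T_pH,1)\in N_i\subset\Lambda$. The set
$$\Gamma:=\{(x,P,\lambda)\in\Lambda:\ x\in H,\ P=T_xH\}$$
is defined in $\Lambda$ by three equations, so it contains a non-constant holomorphic arc $(x(s),P(s),\lambda(s))$ passing through $q$ at $s=0$. By \eqref{inclusion} the point $q$ is isolated in $\Gamma\cap\Lambda_0$. So for small $s\neq0$ we have $x(s)\in H\setminus V$, and $\omega_{\lambda(s)}$ vanishes on $T_{x(s)}H$. The function $\lambda(s)$ is constant or open, and $\lambda(0)=1$. Hence $|\lambda(s)|=1$ for arbitrarily small $s\neq0$, and by \eqref{conormal} the corresponding points $x(s)$ are critical for $h|_H$.
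\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo_main} $(i)$]
The equivalences follow from Proposition~\ref{prop_dichotomy}. Since $B$ is a Milnor neighbourhood, Thom's condition at a point $p\in V\cap\partial B$ implies:
\begin{itemize}
\item[$(*)$] the defining functions of $B$ that vanish at $p$ have independent differentials on every limit at $p$ of spaces $\ker dh_x$, $x\notin V$.
\end{itemize}
Suppose that $(*)$ holds at every point of $V\cap\partial B$. By compactness, for small $\eta$ the proper map $h:B\cap h^{-1}(\BD_\eta^*)\to\BD_\eta^*$ is a submersion on every face of $\partial B$, as it is in the interior of $B$. By Ehresmann's theorem for manifolds with corners it is a locally trivial fibration.
\end{proof}

\begin{example}\label{example}
Parusi\'nski's germ on $\bC^3$ is given by $f=z_1(z_2+z_3^2)$ and $g=z_2$. Outside $V$ the function $h$ is holomorphic in $z_1$ with non-zero derivative, so it has an isolated critical value. The curve $V(f)\cap V(g)$ consists of the $z_1$-axis $\Sigma_1$ and the $z_3$-axis $\Sigma_2$. The restriction of $h$ to a plane $z_1=c\neq0$ is critical along $z_3=0$, where its value is $c|z_2|^2$. So $\Sigma_1$ is in case $(2)$ and condition $(a)$ fails.

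Nevertheless $h$ has a Milnor fibration on every small Milnor neighbourhood, whether a ball or a polydisk in arbitrary linear coordinates. Indeed, the derivative in $z_1$ shows that the sections $z_3=c$ have an isolated critical value. So $\Sigma_2$ is in case $(1)$, and $(*)$ holds outside $\Sigma_1$. At $p\in\Sigma_1\cap\partial B$ only one defining function vanishes, since their differentials are proportional on the line $\Sigma_1$. The real flow
$$(z_1,z_2,z_3)\mapsto(e^{-4s}z_1,\,e^{2s}z_2,\,e^{s}z_3)$$
preserves $h$. Hence every limit of $\ker dh$ at $p$ contains the radial vector $-4p$, which is transverse to $\partial B$, and $(*)$ holds at $p$ too.

Thus the Milnor fibration does not imply $(a)$. In \cite[Section 3]{FM}, transversality of the fibres to the real hypersurface $|z_1|=\e_1$ is identified with transversality to the complex planes $z_1=c$ inside it, which is a stronger property.
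\end{example}

\section{The Waldhausen structure of the boundary of the Milnor fibre}
\label{section_4}

Call $\theta\in\bR/2\pi\bZ$ \emph{regular} if it is a regular value of $\Theta$ on every stratum of $\hat Y$. By Sard's theorem almost every $\theta$ is regular. In that case $Z_\theta:=\Theta^{-1}(\theta)$ is a $5$-manifold with corners, with the same corner coordinates $r_j$ as $\hat Y$. Our model for the boundary of the Milnor fibre is the part of $Z_\theta$ over the compact curve $E\cap A$:
$$K_\theta:=Z_\theta\cap\tau^{-1}(E\cap A).$$

\subsection{The model}

\begin{prop}\label{prop_model}
If $\theta$ is regular, then $K_\theta$ is a Waldhausen manifold.
\end{prop}

\begin{proof}
The set $K_\theta$ is the union of the pieces
$$K_{jl}:=Z_\theta\cap\tau^{-1}(D_j\cap D_l),\qquad D_j\subset E,\quad D_l\subset A.$$
Each is given in $Z_\theta$ by $r_j=r_l=0$. So it is a compact $3$-manifold, and its boundary is the part over the triple points of $D$, where a third corner coordinate vanishes.

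Choose coprime integers $\alpha,\beta$ with $\alpha(a_j-b_j)+\beta(a_l-b_l)=0$; if both differences are zero, any coprime pair will do. Let $s\in\bR/2\pi\bZ$ act on $\tau^{-1}(D_j\cap D_l)$ by
$$(\vartheta_j,\vartheta_l)\mapsto(\vartheta_j+\alpha s,\ \vartheta_l+\beta s),$$
leaving the other coordinates fixed. Since $r_j=r_l=0$, the underlying point of $Y$ does not move. So the action is independent of the chart by \eqref{change}, and it preserves $\Theta$ by \eqref{argument}. It is free because $\alpha$ and $\beta$ are coprime. Hence $K_{jl}$ is a principal circle bundle over a compact surface, and its boundary components are tori.

Distinct pieces meet only over triple points. Of the three components of $D$ through a triple point on $E\cap A$, either one lies in $E$ and two in $A$, or two lie in $E$ and one in $A$. In both cases the point lies on exactly two of the curves $D_j\cap D_l$ above, and the part of $Z_\theta$ over it is a union of boundary tori of both pieces. So $K_\theta$ is obtained from the circle bundles $K_{jl}$ by gluing their boundary tori in pairs.
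\end{proof}

\subsection{From the model to the Milnor fibre}

\begin{proof}[Proof of Theorem~\ref{theo_main} $(ii)$]
Let $\theta$ be regular. By \eqref{moduli}, Lemma~\ref{lemma_collar} applies to $M=Z_\theta$ and $\rho=\|\sigma\|$, with $Q=Z_\theta\cap\tau^{-1}(A)$. It gives a number $\e(\theta)>0$ and, for each $\e\leq\e(\theta)$, a homeomorphism
\begin{equation}\label{first}
K_\theta\cong Z_\theta\cap\sigma^{-1}(V\cap\partial B).
\end{equation}
A countable union of null sets is null. So we can fix $\e_0>0$ such that the set $G$ of regular $\theta$ with $\e(\theta)\geq\e_0$ is not null.

Let $B$ be a Milnor neighbourhood with $\e\leq\e_0$. By Lemma~\ref{lemma_strata} the set $\hat B:=\sigma^{-1}(B)$ is a compact manifold with corners, whose corner coordinates are the $r_j$ and the pull-backs of the defining functions of $B$. By Sard's theorem some $\theta\in G$ is a regular value of $\Theta$ on every stratum of $\hat B$. Then $M=Z_\theta\cap\hat B$ is a compact manifold with the same corner coordinates. By \eqref{moduli}, Lemma~\ref{lemma_collar} applies to $M$ and $\rho=|h\circ\sigma|$, now with $Q=Z_\theta\cap\sigma^{-1}(\partial B)$. For $\delta>0$ the map $\sigma$ identifies $Q\cap\rho^{-1}(\delta)$ with $L_{\delta e^{i\theta}}$. So for small $\delta>0$ we obtain
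\begin{equation}\label{second}
L_{\delta e^{i\theta}}\cong Z_\theta\cap\sigma^{-1}(V\cap\partial B).
\end{equation}
By \eqref{first}, \eqref{second} and Proposition~\ref{prop_model}, $L_{\delta e^{i\theta}}$ is a Waldhausen manifold.

Finally, if $h$ has a Milnor fibration on $B$, all the $L_t$ with $0<|t|<\eta$ are homeomorphic. Indeed, over a small open disc $U$ write $B\cap h^{-1}(U)\cong F\times U$. This is a topological manifold with boundary $\partial B\cap h^{-1}(U)$. The boundary is invariant under all homeomorphisms of the factor $U$, so it has the form $F'\times U$, and $L_t\cong F'$ for every $t\in U$. Since the punctured disc is connected, this completes the proof.
\end{proof}

\end{document}
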